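# A short proof of boundary $C^{1,\alpha}$ regularity for degenerate fully nonlinear Neumann problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Banerjee–Verma theorem that solutions of $|Du|^\beta F(D^2u,x)=f$, $u_\nu=g$, are $C^{1,\alpha}$ up to the boundary. One doubling-of-variables argument replaces the two boundary Harnack-type theories of the original proof. It uses a modulus of continuity with a corner, placed so that its slope jumps over the value at which the equation degenerates. No result about degenerate equations is quoted.

## 1. The theorem and what is new

Let $\|M\|$ be the operator norm of a symmetric matrix, and fix $0<\lambda\le\Lambda$. Call $G$ *elliptic* if
$$\lambda\|P\|\le G(M+P)-G(M)\le\Lambda\|P\|\qquad\text{for all }M\text{ and all }P\ge0 .$$
We make the assumptions of [BV]:

* Each $F(\cdot,x)$ is elliptic, and $|F(M,x)-F(M,y)|\le\omega(|x-y|)\|M\|$ for a modulus of continuity $\omega$. In particular $F(0,x)$ is constant. We do not need it to vanish.
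* $\Omega\subset\mathbb R^n$ is a $C^2$ domain with outer unit normal $\nu$, and $0\in\partial\Omega$.
* $\beta\ge0$, $f\in C(\overline\Omega)$, and $g\in C^{\alpha_0}(\partial\Omega)$ with $0<\alpha_0\le1$.

Let $u$ be continuous on a set $E$. If $\phi\in C^2$ and $u-\phi$ has a local maximum relative to $E$ at $x$, we call $(D\phi(x),D^2\phi(x))$ an *upper jet* of $u$ at $x$. Local minima define *lower jets*. A *limiting* upper or lower jet at $x$ is a limit of such jets at points $x_j\to x$.

A function $u\in C(\overline\Omega\cap B_1)$ is a *viscosity solution* of
$$|Du|^\beta F(D^2u,x)=f\ \text{ in }\Omega\cap B_1,\qquad u_\nu=g\ \text{ on }\partial\Omega\cap B_1 \tag{1}$$
if every upper jet $(q,M)$ at every point $x$ satisfies
$$|q|^\beta F(M,x)\ge f(x),\qquad\text{or}\qquad x\in\partial\Omega\ \text{ and }\ \nu(x)\cdot q\le g(x), \tag{2}$$
and every lower jet satisfies (2) with both inequalities reversed. The definition in [LZ], used in [BV], requires the second alternative at boundary points. Solutions in that sense are therefore included.

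Let $\bar\alpha=\bar\alpha(n,\lambda,\Lambda)\in(0,1)$ be the exponent in Fact B below.

**Theorem.** *Let $0<\alpha<\bar\alpha$ and $\alpha\le\min\{\alpha_0,\frac1{1+\beta}\}$. Every viscosity solution of (1) belongs to $C^{1,\alpha}(\overline{\Omega\cap B_{1/2}})$, with norm at most $CK$, where*
$$K=\|u\|_\infty+\|f\|_\infty^{1/(1+\beta)}+\|g\|_{C^{\alpha_0}}+|F(0,0)| .$$
*The norms in $K$ are taken within $B_{3/4}$. The constant $C$ depends only on $n,\lambda,\Lambda,\alpha,\omega$ and the $C^2$ character of $\Omega$.*

This contains the main theorem of [BV].

### Previous results

Imbert and Silvestre [IS1] proved interior regularity, and Araújo, Ricarte and Teixeira [ART] found the sharp interior exponent. The uniformly elliptic Neumann and oblique problems were treated by Milakis and Silvestre [MS] and by Li and Zhang [LZ].

For (1), the theorem with some $\alpha>0$ is due to Banerjee and Verma [BV]. Ricarte [R] studied the optimal exponent. Byun, Kim and Oh [BKO] obtained sharp estimates for oblique conditions on $C^1$ domains, a more general setting than ours.

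The central difficulty is compactness for $|Du+p|^\beta F(D^2u,x)=f$, up to the boundary and uniformly in $p\in\mathbb R^n$. In [BV] this takes two separate theories:

* For bounded $p$: sliding cusps, barriers, a Calderón–Zygmund decomposition and an $L^\epsilon$ estimate, following [IS2].
* For large $p$: sliding paraboloids and a boundary covering lemma, following [S, CF].

As I recall it, [BKO] also rests on a boundary Hölder theory of Krylov–Safonov type, for equations that hold only where the gradient is far from a given point. This account is from memory, since I could not search the literature.

### What is new

The contribution is the proof.

1. **One elementary lemma gives compactness for all $p$** (Lemma 1). The corner in the modulus avoids the degeneracy. A linear tilt handles the inhomogeneous Neumann condition, at the cost of a harmless additive error. This resolves the localization problem that led [BV] to set aside the Ishii–Lions method. No measure estimate or covering argument is needed.
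2. **The degeneracy is removed from the limit equation in a few lines**, by one linear perturbation. This reproves [IS1, Lemma 6].
3. **One iteration treats interior and boundary points together.** We do not flatten the boundary, and we reprove the interior theorem of [IS1] along the way.

Several ideas are borrowed. Doubling variables with a concave modulus is due to Ishii and Lions [IL], and was used for Neumann problems in [BD, P]. Tilting test functions at the boundary is standard [CIL, §7]. The compactness scheme is Caffarelli's, in the form of [IS1]. That continuity above a vanishing scale suffices is familiar from [S, CF]. Almost flat domains are used in [BKO]. I do not recall the cornered modulus being used for this purpose.

## 2. The classical facts we quote

**Fact A** (theorem on sums, [CIL, Theorem 3.2]). *Let $E\subset\mathbb R^n$ be locally compact and $u_1,u_2\in C(E)$. Suppose $u_1(x)-u_2(y)-\varphi(x,y)$ has a local maximum relative to $E\times E$ at $(x,y)$, with $\varphi$ of class $C^2$ near that point. Put $A=D^2\varphi(x,y)$. For each $\tau>0$ there are a limiting upper jet $(D_x\varphi,X)$ of $u_1$ at $x$ and a limiting lower jet $(-D_y\varphi,Y)$ of $u_2$ at $y$ such that*
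$$-(\tau^{-1}+\|A\|)I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le A+\tau A^2 .$$

**Fact B** ([CC, Corollary 5.7], [MS, Theorem 6.1]). *There are $\bar\alpha\in(0,1)$ and $\bar C$, depending only on $n,\lambda,\Lambda$, with the following properties. Let $G$ be elliptic with $G(0)=0$, and let $v$ be continuous with $|v|\le1$.*

* *If $G(D^2v)=0$ in $B_1$ in the viscosity sense, then $\|v\|_{C^{1,\bar\alpha}(\overline{B_{1/2}})}\le\bar C$.*
* *If $G(D^2v)=0$ in $B_1^+=B_1\cap\{x_n>0\}$ and $\partial_nv=0$ on $B_1\cap\{x_n=0\}$ in the viscosity sense, then $\|v\|_{C^{1,\bar\alpha}(\overline{B^+_{1/2}})}\le\bar C$.*

Here the boundary condition means that $q_n\ge0$ for upper jets and $q_n\le0$ for lower jets at boundary points. Once $v$ is $C^1$, it holds pointwise. Indeed, if $\partial_nv<-c<0$ near a boundary point $z$, then $v+cx_n-j|x'-z'|^2$ has a local maximum on the boundary for large $j$, giving an upper jet with $q_n=-c$. The other sign is symmetric.

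Fact B concerns only homogeneous, uniformly elliptic, constant-coefficient problems. It is also an input to [BV].

## 3. Approximate solutions are almost Hölder continuous

Let $\varepsilon>0$, and let $h$ be a $C^2$ function on the unit ball of $\mathbb R^{n-1}$ with
$$h(0)\le0,\qquad Dh(0)=0,\qquad\|D^2h\|\le\varepsilon .$$
Put
$$E=\{x\in B_1:x_n\ge h(x')\},\qquad\Gamma=\{x\in B_1:x_n=h(x')\},\qquad N(x)=(-Dh(x'),1).$$
Then $0\in E$, and $N$ is an inner normal along $\Gamma$. We allow $\Gamma$ to be empty. For $x\in\Gamma$ and $y\in E$, Taylor's formula gives
$$N(x)\cdot(x-y)\le h(x')+Dh(x')\cdot(y'-x')-h(y')\le\tfrac\varepsilon2|x-y|^2. \tag{3}$$

**Definition.** An *$\varepsilon$-solution* is a continuous function $u$ on such a set $E$, with $\operatorname{osc}_Eu\le1$, for which there are $p\in\mathbb R^n$ and an elliptic $G$ with $G(0)=0$ such that the following holds. Every jet $(q,M)$ of $u$ at a point $x\in E$ satisfies at least one condition in its column:

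| | upper jets | lower jets |
|---|---|---|
| (a) | $\lvert q+p\rvert\le\varepsilon$ | $\lvert q+p\rvert\le\varepsilon$ |
| (b) | $x\in\Gamma$ and $N(x)\cdot q\ge-\varepsilon$ | $x\in\Gamma$ and $N(x)\cdot q\le\varepsilon$ |
| (c) | $G(M)\ge-\varepsilon(1+\lVert M\rVert)$ | $G(M)\le\varepsilon(1+\lVert M\rVert)$ |

These conditions are closed, so the same alternatives hold for limiting jets. No bound on $p$ is assumed.

**Lemma 1.** *Let $L=100\Lambda/\lambda$ and $\varepsilon\le\min\{1/3,\lambda/16\}$. Every $\varepsilon$-solution satisfies*
$$|u(x)-u(z)|\le5L|x-z|^{1/2}+12\varepsilon\qquad\text{for }x,z\in E\cap B_{1/2}.$$

*Proof.* Fix $z\in E\cap B_{1/2}$ and define
$$\psi(t)=\min\Big\{4L\sqrt t,\ \ L\sqrt t+\frac{3L^2}{|p|}\Big\},\qquad\zeta(x)=4|x-z|^2+3\varepsilon(1-x_n).$$
If $p=0$, the second entry of the minimum is $+\infty$. We claim that
$$\Phi(x,y):=u(x)-u(y)-\psi(|x-y|)-\zeta(x)-\zeta(y)\le0\quad\text{on }E\times E .$$
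Taking $y=z$ then gives the required upper bound for $u(x)-u(z)$. Exchanging $x$ and $z$ gives the lemma.

Suppose the claim fails. Wherever $\Phi>0$, we have
$$x\ne y,\qquad|x-z|<\tfrac12,\qquad|y-z|<\tfrac12,\qquad\psi(|x-y|)<1 .$$
Since $E\cap\overline{B_{1/2}(z)}$ is compact, $\Phi$ attains a positive maximum at some $(x,y)$. Put $t=|x-y|\in(0,1)$ and $e=(x-y)/t$.

Let $\chi$ be one of the two functions in the definition of $\psi$ for which $\chi(t)=\psi(t)$. Since $\chi\ge\psi$, the point $(x,y)$ is still a maximum when $\psi$ is replaced by $\chi$. Set $s=\chi'(t)$ and $m=s/t$. For either choice of $\chi$,
$$m\ge s\ge L/2,\qquad st\le\psi(t)/2<1/2,\qquad\chi''(t)=-m/2 .$$

Apply Fact A to $u_1=u-\zeta$, $u_2=u+\zeta$ and $\varphi=\chi(|x-y|)$, with $\tau=1/(2m)$. We obtain a limiting upper jet $(q^+,X+8I)$ of $u$ at $x$ and a limiting lower jet $(q^-,Y-8I)$ of $u$ at $y$, where
$$q^+=se+D\zeta(x),\qquad q^-=se-D\zeta(y).$$

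*Neither jet satisfies (a).* If $\chi$ is the first function, then $|p|\le L/\sqrt t=s/2$. If it is the second, then $|p|\ge L/\sqrt t=2s$. In both cases $|se+p|\ge s/2\ge25$. Since $|D\zeta|\le5$ at $x$ and $y$, we get $|q^\pm+p|\ge20$.

*Neither jet satisfies (b).* If $x\in\Gamma$, then (3) and $N\cdot e_n=1$ give
$$N(x)\cdot q^+=\frac st\,N(x)\cdot(x-y)+8N(x)\cdot(x-z)-3\varepsilon\le\frac\varepsilon2\big(st+8|x-z|^2\big)-3\varepsilon<-\varepsilon .$$
If $y\in\Gamma$, the same computation for $-q^-=\frac st(y-x)+D\zeta(y)$ gives $N(y)\cdot q^->\varepsilon$.

*The jets cannot both satisfy (c).* In Fact A we have
$$A=\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix},\qquad Z=m\big(I-\tfrac32e\otimes e\big),\qquad\|A\|\le2m .$$
Hence, for all $\xi,\eta\in\mathbb R^n$,
$$-4m(|\xi|^2+|\eta|^2)\le X\xi\cdot\xi-Y\eta\cdot\eta\le W(\xi-\eta)\cdot(\xi-\eta),$$
where $W=Z+Z^2/m$ has eigenvalue $-m/4$ in the direction $e$ and $2m$ on $e^\perp$. Taking in turn $\eta=0$, $\xi=0$, $\xi=\eta$ and $\xi=-\eta=e$, we find
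$$\|X\|\le4m,\qquad\|Y\|\le4m,\qquad Y-X\ge0,\qquad\|Y-X\|\ge m .$$
If both jets satisfied (c), ellipticity would give
$$\lambda m\le G(Y)-G(X)\le G(Y-8I)-G(X+8I)+16\Lambda\le2\varepsilon(9+4m)+16\Lambda\le\tfrac12\lambda m+18\Lambda .$$
Then $m\le36\Lambda/\lambda$, whereas $m\ge L/2=50\Lambda/\lambda$.

So one of the two jets satisfies none of (a), (b), (c). This contradiction proves the claim. ∎

## 4. Improvement of flatness

**Lemma 2.** *Let $0<\alpha<\bar\alpha$. There are $\varepsilon,\rho\in(0,1)$ and $C_0$, depending only on $n,\lambda,\Lambda,\alpha$, such that for every $\varepsilon$-solution $u$ there is $b\in\mathbb R^n$ with*
$$|b|\le C_0,\qquad\operatorname*{osc}_{E\cap B_\rho}(u-b\cdot x)\le\rho^{1+\alpha},\qquad b\cdot e_n=0\ \text{ if }\ \Gamma\cap B_\rho\ne\emptyset .$$

*Proof.* Let $C_0=C_0(n,\lambda,\Lambda)$ be the constant in (5) below, which comes from rescaling Fact B. Fix $\rho<1/32$ with $C_0(2\rho)^{1+\bar\alpha}<\rho^{1+\alpha}$.

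Suppose no $\varepsilon$ works. Then there are $\varepsilon_k$-solutions $u_k$, with $\varepsilon_k\to0$ and data $h_k,E_k,\Gamma_k,p_k,G_k$, for which no such $b$ exists. We may assume $u_k(0)=0$.

**Step 1: passing to the limit.** Along a subsequence:

* $G_k\to G$ locally uniformly, with $G$ elliptic and $G(0)=0$;
* $h_k(0)\to-d$ for some $d\in[0,\infty]$;
* either $p_k\to p\in\mathbb R^n$ or $|p_k|\to\infty$.

Put $H=B_{1/2}\cap\{x_n\ge-d\}$ and $T=B_{1/2}\cap\{x_n=-d\}$. Since $|h_k-h_k(0)|\le\varepsilon_k$, every point of $H$ is a limit of points $x_k\in E_k$. Conversely, every accumulation point in $B_{1/2}$ of points $x_k\in E_k$ lies in $H$, and it lies in $T$ if $x_k\in\Gamma_k$.

The functions
$$\tilde u_k(x)=\inf_{y\in E_k\cap B_{1/2}}\big\{u_k(y)+5L|x-y|^{1/2}\big\}$$
are bounded in $C^{1/2}(\overline{B_{1/2}})$. By Lemma 1, $|\tilde u_k-u_k|\le12\varepsilon_k$ on $E_k\cap B_{1/2}$ for large $k$. By Arzelà–Ascoli, there is $v\in C(\overline{B_{1/2}})$ such that, along a subsequence,
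$$\sup_{E_k\cap B_{1/2}}|u_k-v|\to0 .$$
In particular $|v|\le1$ on $H$.

Suppose $v-\phi$ has a local maximum relative to $H$ at $\bar x$. Adding $|x-\bar x|^4$ to $\phi$ makes it strict. Then $u_k-\phi$ has local maxima relative to $E_k$ at points $x_k\to\bar x$. Passing to the limit in (a), (b), (c), we see that every upper jet $(q,M)$ of $v|_H$ at $\bar x$ satisfies
$$q=-p,\qquad\text{or}\qquad\bar x\in T\text{ and }q_n\ge0,\qquad\text{or}\qquad G(M)\ge0. \tag{4}$$
The first alternative is absent if $|p_k|\to\infty$.

**Step 2: $G(D^2v)=0$ in $H\setminus T$ and $\partial_nv=0$ on $T$.** We treat upper jets. For lower jets, replace $u_k$, $p_k$, $G_k(M)$ by $-u_k$, $-p_k$, $-G_k(-M)$. Let $v-\phi$ have a local maximum relative to $H$ at $\bar x$.

Suppose $\bar x\notin T$ and $G(D^2\phi(\bar x))<0$. Replace $\phi$ by its second-order Taylor polynomial plus a small positive multiple of $|x-\bar x|^2$. Now $\phi$ has constant Hessian $M$ with $G(M)<0$, and the maximum is strict on a small closed ball in $H\setminus T$ centered at $\bar x$.

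Since $G(0)=0$, the matrix $M$ has an eigenvalue $\mu<0$. Let $\xi\ne0$ be a corresponding eigenvector, so short that $v-\phi-\xi\cdot x$ attains its maximum over the ball at an interior point $y$. Then
$$\xi\cdot(y-\bar x)\le(v-\phi)(y)-(v-\phi)(\bar x)\le0 .$$
At both $\bar x$ and $y$, only the first alternative of (4) can hold. Thus $D\phi(\bar x)=-p=D\phi(y)+\xi$, so $M(y-\bar x)+\xi=0$. Taking the scalar product with $\xi$ gives the contradiction
$$0=\mu\,\xi\cdot(y-\bar x)+|\xi|^2>0 .$$

Suppose next that $\bar x\in T$ and $\partial_n\phi(\bar x)<0$. For any $\sigma,j>0$, the local maximum at $\bar x$ persists when $\phi$ is replaced by $\phi+\sigma(x_n+d)-j(x_n+d)^2$. Choose $\sigma<-\partial_n\phi(\bar x)$, avoiding the at most one value for which $D\phi(\bar x)+\sigma e_n=-p$. Choose $j$ so large that $G(D^2\phi(\bar x)-2j\,e_n\otimes e_n)<0$. Then all the alternatives in (4) fail, a contradiction.

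**Step 3: conclusion.** If $d\ge1/16$, apply Fact B in $B_{1/16}$. Otherwise apply it in the upper half ball of radius $1/4$ centered at $-de_n$. In both cases
$$\|v\|_{C^{1,\bar\alpha}(H\cap B_{1/32})}\le C_0(n,\lambda,\Lambda). \tag{5}$$

If $d\le\rho$, put $b=Dv(-de_n)$, so that $b\cdot e_n=0$. If $d>\rho$, put $b=Dv(0)$, and note that $\Gamma_k\cap B_\rho=\emptyset$ for large $k$. In both cases $|b|\le C_0$, and $|Dv-b|\le C_0(2\rho)^{\bar\alpha}$ on the convex set $H\cap\overline{B_\rho}$. Therefore
$$\limsup_{k\to\infty}\operatorname*{osc}_{E_k\cap B_\rho}(u_k-b\cdot x)\le\operatorname*{osc}_{H\cap\overline{B_\rho}}(v-b\cdot x)\le C_0(2\rho)^{1+\bar\alpha}<\rho^{1+\alpha}.$$
So $b$ has all the required properties for $u_k$ when $k$ is large, a contradiction. ∎

## 5. Proof of the Theorem

**Coordinates.** Since $\Omega$ is $C^2$, there are $R\in(0,1/4)$ and $\kappa>0$ with the following property. For each $x_0\in\overline\Omega\cap\overline{B_{1/2}}$, after a rigid motion taking $x_0$ to the origin,
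$$\overline\Omega\cap B_R=\{x\in B_R:x_n\ge h(x')\},\qquad h(0)\le0,\quad Dh(0)=0,\quad\|D^2h\|\le\kappa .$$
Indeed, if $B_R(x_0)$ meets $\partial\Omega$, let $z$ be a boundary point nearest to $x_0$, and rotate so that $\nu(z)=-e_n$. In this case write $g_0=g(z)$. Otherwise take $h\equiv-R$ and $g_0=0$. Rigid motions preserve the structural hypotheses on $F$.

**Normalization.** Take $\varepsilon,\rho,C_0$ from Lemma 2 and put $C_1=1+C_0/(1-\rho^\alpha)$. Choose $r_0\in(0,R]$, and then $\delta$, so that
$$\omega(r_0)\le\varepsilon,\qquad\kappa(C_1+1)r_0^{1-\alpha}\le\varepsilon/2,\qquad\delta=\tfrac14\min\{\varepsilon,r_0^{1+\alpha}\}.$$
For $\theta>0$, the function $\theta u$ solves (1) with data $\theta F(M/\theta,x)$, $\theta^{1+\beta}f$ and $\theta g$. This change preserves $\lambda,\Lambda,\omega$ and multiplies $K$ by $\theta$. The case $K=0$ is trivial, so we may assume $K=\delta$.

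**Iteration.** Fix $x_0$, use the coordinates above, and let $r_k=\rho^kr_0$. We construct vectors $b_k$, with $b_0=-g_0e_n$ and $|b_{k+1}-b_k|\le C_0r_k^\alpha$, such that
$$\operatorname*{osc}_{\overline\Omega\cap B_{r_k}}(u-b_k\cdot x)\le r_k^{1+\alpha},\qquad b_k\cdot e_n=-g_0\ \text{ if }B_{r_k}\cap\partial\Omega\ne\emptyset. \tag{6}$$
For $k=0$, (6) holds because $4\delta\le r_0^{1+\alpha}$.

Suppose $b_0,\dots,b_k$ have been constructed. Then $|b_k|\le C_1$. Write $r=r_k$ and set
$$w(x)=\frac{u(rx)-r\,b_k\cdot x}{r^{1+\alpha}},\qquad p=r^{-\alpha}b_k,\qquad G(M)=r^{1-\alpha}\big[F(r^{\alpha-1}M,0)-F(0,0)\big].$$
We check that $w$ is an $\varepsilon$-solution on the set $E$ defined by $h(rx')/r$. This function has Hessian bounded by $\kappa r\le\varepsilon$. The operator $G$ is elliptic with $G(0)=0$, and $\operatorname{osc}_Ew\le1$ by (6).

Let $(q,M)$ be an upper jet of $w$ at $x$ for which (a) fails, so that $|q+p|>\varepsilon$. Then $(b_k+r^\alpha q,\ r^{\alpha-1}M)$ is an upper jet of $u$ at $y=rx$, and it satisfies (2).

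*If the first alternative of (2) holds,* then, since $\alpha(1+\beta)\le1$,
$$r^{1-\alpha}F(r^{\alpha-1}M,y)\ge-r^{1-\alpha(1+\beta)}\varepsilon^{-\beta}\delta^{1+\beta}\ge-\delta .$$
Hence $G(M)\ge-2\delta-\omega(r)\|M\|\ge-\varepsilon(1+\|M\|)$, which is (c).

*If the second alternative holds,* then $x\in\Gamma$ and $\nu(y)=-N/|N|$, where $N=(-Dh(y'),1)$. Thus
$$r^\alpha N\cdot q\ge-\big(N\cdot b_k+|N|g(y)\big).$$
Here $b_k\cdot e_n=-g(z)$ by (6). Also $|N-e_n|\le\kappa r$, and $|z|\le|y|<r$ because $z$ is a nearest boundary point. Therefore
$$\big|N\cdot b_k+|N|g(y)\big|\le|N-e_n|\big(|b_k|+|g(y)|\big)+|g(y)-g(z)|\le\kappa r(C_1+1)+\delta(2r)^{\alpha_0}\le\varepsilon r^\alpha .$$
So $N\cdot q\ge-\varepsilon$, which is (b).

Lower jets are handled by the same estimates with the signs reversed. Thus $w$ is an $\varepsilon$-solution. Let $b$ be the vector that Lemma 2 gives for $w$, and put $b_{k+1}=b_k+r^\alpha b$. Scaling back gives (6) for $k+1$.

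**Conclusion.** The vectors $b_k$ converge to a vector $a(x_0)$, with $|a(x_0)|\le C_1$ and $|a(x_0)-b_k|\le C_1r_k^\alpha$. Use (6) with $r_{k+1}\le|x-x_0|<r_k$ and return to the original coordinates. For every $x_0\in\overline\Omega\cap\overline{B_{1/2}}$ we get
$$|u(x)-u(x_0)-a(x_0)\cdot(x-x_0)|\le C|x-x_0|^{1+\alpha}\qquad\text{for }x\in\overline\Omega\cap B_{r_0}(x_0). \tag{7}$$
In particular $a=Du$ in $\Omega\cap B_{1/2}$.

It remains to show that $a$ is Hölder continuous. Let $x_0,x_1\in\overline\Omega\cap\overline{B_{1/2}}$ and $t=|x_0-x_1|>0$.

If $t<r_0/2$, then $\Omega\cap B_t(x_0)$ contains a ball of radius $t/4$, namely $B_{t/4}(\frac t2e_n)$ in the coordinates at $x_0$. On this ball, the affine functions in (7) for $x_0$ and $x_1$ are both within $Ct^{1+\alpha}$ of $u$. Their gradients therefore satisfy
$$|a(x_0)-a(x_1)|\le Ct^\alpha .$$
If $t\ge r_0/2$, the same bound follows from $|a|\le C_1$.

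Hence $\|u\|_{C^{1,\alpha}(\overline{\Omega\cap B_{1/2}})}\le C$ when $K=\delta$. Undoing the normalization proves the Theorem. ∎

## References

The proof uses only [CIL], [CC] and [MS], through Facts A and B. The other references are for credit. Bibliographic details are from memory.

* [ART] D. Araújo, G. Ricarte, E. Teixeira, *Geometric gradient estimates for solutions to degenerate elliptic equations*, Calc. Var. PDE 53 (2015).
* [BD] G. Barles, F. Da Lio, *Local $C^{0,\alpha}$ estimates for viscosity solutions of Neumann-type boundary value problems*, J. Differential Equations 225 (2006).
* [BKO] S.-S. Byun, H. Kim, J. Oh, *$C^{1,\alpha}$ regularity for degenerate fully nonlinear elliptic equations with oblique boundary conditions on $C^1$ domains*, Calc. Var. PDE (2025).
* [BV] A. Banerjee, R. B. Verma, *$C^{1,\alpha}$ regularity for degenerate fully nonlinear elliptic equations with Neumann boundary conditions*, arXiv (2019); Potential Anal. 57 (2022).
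* [CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS Colloquium Publications 43, 1995.
* [CF] M. Colombo, A. Figalli, *Regularity results for very degenerate elliptic equations*, J. Math. Pures Appl. 101 (2014).
* [CIL] M. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. AMS 27 (1992).
* [IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).
* [IS1] C. Imbert, L. Silvestre, *$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations*, Adv. Math. 233 (2013).
* [IS2] C. Imbert, L. Silvestre, *Estimates on elliptic equations that hold only where the gradient is large*, J. Eur. Math. Soc. 18 (2016).
* [LZ] D. Li, K. Zhang, *Regularity for fully nonlinear elliptic equations with oblique boundary conditions*, Arch. Ration. Mech. Anal. 228 (2018).
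* [MS] E. Milakis, L. Silvestre, *Regularity for fully nonlinear elliptic equations with Neumann boundary data*, Comm. PDE 31 (2006).
* [P] S. Patrizi, *The Neumann problem for singular fully nonlinear operators*, J. Math. Pures Appl. 90 (2008).
* [R] G. Ricarte, *Optimal $C^{1,\alpha}$ regularity for degenerate fully nonlinear elliptic equations with Neumann boundary condition*, Nonlinear Anal. 198 (2020).
* [S] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. PDE 32 (2007).
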